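# STABLE TURING HEXAGONS IN THE DEGENERATE OPTICAL PARAMETRIC OSCILLATOR

Claude

*Autonomous unpublished manuscript*

## Abstract

Unequal diffraction of pump and signal is known to cause a Turing instability in degenerate optical parametric oscillators. The resulting hexagons have been known from simulations. We prove that the full mean-field equations have hexagonal solutions that are spectrally stable on the whole plane, against perturbations of every wavelength and direction. The proof applies for small positive signal detuning and large pump diffraction. For arbitrary diffraction and decay rates we also obtain the exact instability threshold, and show that bright hexagons always branch off subcritically.

PACS numbers 42.65.Sf, 42.65.Yj, 47.54.-r

Transverse patterns in optical resonators usually arise because tilted waves compensate the cavity detuning. In the degenerate optical parametric oscillator (DOPO) this produces stripes at negative signal detuning [1]. Staliunas and Sánchez-Morcillo [2] identified a second mechanism at positive detuning. The signal acts as a local activator and the pump as a lateral inhibitor, as in Turing's theory [3], with diffraction replacing diffusion. They estimated the threshold in the limits of large diffraction and large pump, and found hexagons by numerical integration (see also [4,5]).

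Later work gave the marginal instability curve of the dispersive DOPO and followed its one-dimensional patterns by numerical continuation [6]. Hexagons were studied in an order parameter equation for a DOPO with a saturable absorber [7]. In other systems, stable one-dimensional pulse trains have been constructed rigorously for Kerr cavities [8], and amplitude instabilities of planar spot lattices have been analyzed asymptotically for reaction-diffusion models [9]. We know of no proof that the DOPO equations have stable hexagons. Such a proof must control the exchange of intensity between spots together with their displacements, for all Bloch wavevectors.

In this paper we give such a proof. We use the mean-field equations [1,2] for the signal $A_1$ and the pump $A_0$,

$$\partial_tA_1=-(1+i\Delta)A_1+A_1^*A_0+i\nabla^2A_1,\tag{1a}$$
$$\partial_tA_0=\gamma\,[-(1+i\Delta_0)A_0+E-A_1^2+ia\nabla^2A_0].\tag{1b}$$

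Here $a>0$ and $\gamma>0$ are the pump-to-signal ratios of the diffraction coefficients and decay rates. The detunings satisfy $\Delta>0$ and $0\le\Delta_0<1/\Delta$. Ref. [2] treats $\gamma=1$, $\Delta_0=0$. With $\beta=1+i\Delta$, the nonzero homogeneous state is

$$A_1=\sqrt I\,e^{i\varphi},\qquad A_0=\beta e^{2i\varphi},\qquad E=e^{2i\varphi}[I+\beta(1+i\Delta_0)],\tag{2}$$

and its intensity $I$ increases with $E$. For a squared wavenumber $q$ we define

$$\theta_1=\Delta+q,\qquad\theta_0=\Delta_0+aq,\qquad Q(q)=|\beta|^2(1+\theta_0^2)-(\theta_0+\theta_1)^2.\tag{3}$$

We establish three results, of which the third is the main one.

(*i*) The state (2) has no oscillatory instability. It is linearly unstable if and only if $a>a_m$ and $I>I_c$, where

$$a_m=\frac1{|\beta|-1},\qquad 2I_c=\min_{q\ge q_+}\big[\theta_0\theta_1-1-\sqrt Q\,\big],\tag{4}$$

and $q_+$ is the larger root of $Q$. The minimum is attained at a single point $q_c$. In particular, the value $a_m$ found in [2] for large pump is exact, whatever $\gamma$ and $\Delta_0$.

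(*ii*) For every $a>a_m$, hexagons bifurcate transcritically at $I_c$, and those with bright spots lie below threshold.

(*iii*) Let $\Delta_0=0$, measure lengths in units of $\sqrt a$, and fix a hexagonal lattice of sufficiently small period. Take $\Delta$ sufficiently small, and then $a$ sufficiently large, depending on $\Delta$ and $\gamma$. For an open interval of pump values with $I>I_c$, Eqs.(1) have a stationary solution with the full symmetry of the lattice and one bright spot per cell. For some $\delta>0$, all its growth rates at Bloch vector $\mathbf k$ in the Brillouin zone satisfy

$$\mathrm{Re}\,\lambda\le-\delta|\mathbf k|^2.\tag{5}$$

At $\mathbf k=0$, translations give a double eigenvalue zero, and the others have $\mathrm{Re}\,\lambda\le-\delta$. On every periodic box made of whole cells, the pattern is nonlinearly asymptotically stable up to translation.

We first derive (*i*) and (*ii*). For (*iii*) we prove an inequality for the interaction of point-like spots, construct stable spot lattices of a limiting scalar equation, and then continue them, with their spectrum, to Eqs.(1).

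Setting $A_1=\sqrt Ie^{i\varphi}(1+u)$ and $A_0=e^{2i\varphi}(\beta+v)$ gives

$$\partial_tu=i\nabla^2u-\beta(u-u^*)+(1+u^*)v,\tag{6a}$$
$$\partial_tv=\gamma\,[(ia\nabla^2-1-i\Delta_0)v-I(2u+u^2)].\tag{6b}$$

Let $J=2I$, $\eta=\theta_1^2-\Delta^2\ge0$ and $m=\gamma^2(1+\theta_0^2)$. The characteristic polynomial of the linearization is

$$(\lambda^2+2\lambda+\eta)(\lambda^2+2\gamma\lambda+m)+2\gamma J[(\lambda+1)(\lambda+\gamma)-\gamma\theta_0\theta_1]+\gamma^2J^2.$$

Write it as $\lambda^4+c_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4$. We apply the Routh-Hurwitz test (for $q=0$ see [10]). The quantities

$$c_1=2(1+\gamma),\qquad S=\frac{c_3}{c_1}=\gamma J+\frac{m+\gamma\eta}{1+\gamma},\qquad c_2-S=\gamma J+4\gamma+\frac{\gamma m+\eta}{1+\gamma}$$

are positive, and so is

$$S(c_2-S)-c_4=\gamma J(m+\eta+2\gamma+2\gamma\theta_0\theta_1)+\frac{4\gamma(m+\gamma\eta)}{1+\gamma}+\frac{\gamma(m-\eta)^2}{(1+\gamma)^2}.$$

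Hence all roots are damped if $c_4>0$, and exactly one, necessarily real, grows if $c_4<0$. Now

$$c_4/\gamma^2=J^2-2J(\theta_0\theta_1-1)+\eta(1+\theta_0^2)=(J-\theta_0\theta_1+1)^2-Q.\tag{7}$$

Let $q_1>0$ solve $\theta_0\theta_1=1$. By (7), $c_4\le0$ requires both $q>q_1$ and $Q\ge0$. Also $Q(0)=(1-\Delta_0\Delta)^2>0$ and $Q(q_1)=-\eta(1+\theta_0^2)<0$.

The leading coefficient of $Q$ is $a^2|\beta|^2-(1+a)^2$. If $a\le a_m$, then $Q$ is concave and stays negative beyond $q_1$, so there is no instability. If $a>a_m$, the unstable modes are those with

$$q>q_+,\qquad J_-(q)<J<J_+(q),\qquad J_\pm=\theta_0\theta_1-1\pm\sqrt Q.$$

Since $Q$ has two real roots, $\sqrt Q$ is concave for $q>q_+$, and $J_-$ is strictly convex. It is positive, has slope $-\infty$ at $q_+$, and tends to infinity. It therefore has a unique minimum, at some $q_c>q_+$. For any $J>J_-(q_c)$, the equation $J_-(q)=J$ has a root beyond $q_c$, and slightly smaller $q$ are unstable. This proves (*i*). For plane mirrors ($a=1/2$), the instability exists precisely when $\Delta>2\sqrt2$.

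Next we consider stationary solutions of (6). Eliminating the pump, as in [6], we obtain

$$(i\nabla^2-\beta)u+\beta u^*-I(1+u^*)(1+i\Delta_0-ia\nabla^2)^{-1}(2u+u^2)=0.\tag{8}$$

Let $H=\sum_{j=1}^3\cos\mathbf k_j\cdot\mathbf r$, where $|\mathbf k_j|^2=q_c$ and $\sum\mathbf k_j=0$, and restrict (8) to functions with the symmetries of $H$. At $I=I_c$ the linearization is Fredholm of index zero, and is singular only on the mode $H$. There it acts as $u\mapsto\beta u^*-Zu$, with

$$Z=1+i\theta_1+\frac{2I_c}{1+i\theta_0},\qquad|Z|=|\beta|,\qquad(1+i\theta_0)Z=-\sqrt Q+i(\theta_0+\theta_1).$$

The last number has argument $\alpha\in(\pi/2,\pi)$, so $\arg Z>0$. Since $\mathrm{Re}\,Z>1=\mathrm{Re}\,\beta$, also $\arg Z<\arg\beta$. Thus $\beta/Z=e^{2i\phi}$ with $0<\phi<\pi/4$. The kernel is spanned by $e^{i\phi}$, and a number $f$ lies in the range exactly when $\mathrm{Re}(fe^{i\phi}/\beta)=0$.

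Put $u=\kappa e^{i\phi}H+O(\kappa^2)$ and $I=I_c+\kappa I_1+O(\kappa^2)$. The component of $H^2$ along $H$ is $H$, so solvability at second order reads

$$2I_1\cos\alpha+I_c[\cos(\alpha-\phi)+2\cos(\alpha+\phi)]=0.$$

The kernel is simple, and $\cos\alpha\ne0$ is the transversality condition. The branch therefore exists by the Crandall-Rabinowitz theorem [11], and

$$I_1=-\frac{I_c}2\left[3\cos\phi+\frac{\theta_0+\theta_1}{\sqrt Q}\sin\phi\right]<-I_c.\tag{9}$$

Bright spots correspond to $\kappa>0$, which proves (*ii*). On a hexagonal lattice, a nonzero quadratic coefficient makes both hexagons and stripes unstable near onset [12]. By (9) it cannot be tuned to zero, so we look for stable hexagons at large amplitude.

From now on $\Delta_0=0$ and lengths are in units of $\sqrt a$. With $b=1/a$, $\tau=bt$, $I=b\mu$, $A_1=\sqrt b\,e^{i\varphi}U$ and $A_0=e^{2i\varphi}(\beta+bV)$, Eqs.(1) become exactly

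$$\partial_\tau U=N_bU+VU^*,\qquad N_bU=i\nabla^2U-\beta(U-U^*)/b,\tag{10a}$$
$$(b/\gamma)\,\partial_\tau V=(i\nabla^2-1)V+\mu-U^2.\tag{10b}$$

As $b\to0$, $U$ formally becomes a real field $p$ obeying $\partial_\tau p=\Delta\nabla^2p+(\mathrm{Re}\,V+\Delta\,\mathrm{Im}\,V)p$, that is,

$$\partial_\tau p=\mu p+\Delta\,[\nabla^2p-(W*p^2)p],\qquad W=\frac g\Delta+\nabla^2g,\qquad\hat g(\boldsymbol\xi)=\frac1{1+|\boldsymbol\xi|^4}.\tag{11}$$

We justify this limit for stationary states and their spectra at the end. In terms of Kelvin functions, $g=-\mathrm{kei}(r)/2\pi$ and $\nabla^2g=-\mathrm{ker}(r)/2\pi$. Both are smooth for $r>0$ and decay exponentially with their derivatives. Near the origin, $g$ and $\nabla^2g-(\log r)/2\pi$ are Lipschitz. The logarithm provides the local activation, and $g/\Delta$ the lateral inhibition.

The interaction of the spots is controlled by the following inequality. Let $\langle\cdot\rangle$ be the mean over the six unit vectors $\mathbf n$ of a regular hexagon, and suppose that $\mathbf z\cdot\mathbf n\le1/2$ for all six. Then, for real $t$ and $\mathbf d$, and with $s=t-\mathbf z\cdot\mathbf d$,

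$$\Xi\equiv\left\langle\frac{(t-\mathbf n\cdot\mathbf d)^2}{|\mathbf z-\mathbf n|^4}\right\rangle-\frac{|\mathbf d|^2}2+t^2-\frac32s^2\ \ge\ \delta|\mathbf z|^2|\mathbf d|^2.\tag{12}$$

Here and below $\delta$ and $C$ are positive constants that may change from line to line.

To prove (12), choose axes with $\mathbf z=(\rho,0)$, set $y=\rho^2\le1/3$, and regard $\mathbf n$ as a complex number $n$. By continuity we may take $\rho>0$. The number $\sigma=(\rho n)^6$ is the same for all six vectors. Define a real $B_0$ and a complex $B=B_1+iB_2$ by

$$t=(1+y)B_0-\rho B_1,\qquad\mathbf d=(2\rho B_0-B_1,\,B_2).$$

Then $s=(1-y)B_0$, and

$$\frac{t-\mathbf n\cdot\mathbf d}{|\mathbf z-\mathbf n|^2}=B_0+\mathrm{Re}(B\Phi),\qquad\Phi=\frac n{1-\rho n}=\frac{n+\rho n^2+\dots+\rho^5n^6}{1-\sigma}.$$

For $\tilde\Phi=\Phi-\langle\Phi\rangle$, the last expression gives

$$|\langle\Phi\rangle|^2=\frac{y^5}{|1-\sigma|^2},\qquad\langle|\tilde\Phi|^2\rangle=\frac{1+y+y^2+y^3+y^4}{|1-\sigma|^2},\qquad\langle\tilde\Phi^2\rangle=\frac{5y^2e^{i\vartheta}}{|1-\sigma|^2},$$

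where $\vartheta=\arg[\sigma/(1-\sigma)^2]$. With $x=\mathrm{Re}(B\langle\Phi\rangle)$, substitution yields

$$\begin{aligned}\Xi={}&(B_0+x)^2+\left(-\tfrac12+3y-\tfrac12y^2\right)B_0^2-2\rho yB_0B_1+yB_1^2\\&+\tfrac12(\langle|\tilde\Phi|^2\rangle-1)|B|^2+\tfrac12\mathrm{Re}(\langle\tilde\Phi^2\rangle B^2).\end{aligned}$$

We use $(B_0+x)^2\ge B_0^2/2-x^2$, $\;2\rho y|B_0B_1|\le2yB_0^2+y^2B_1^2/2$, and $y-y^2/2\ge5y/6$. The result is

$$2\Xi\ge\frac{5y}3(B_0^2+B_1^2)+\frac{P|B|^2+5y^2\mathrm{Re}(e^{i\vartheta}B^2)}{|1-\sigma|^2},\tag{13}$$

$$P=y+y^2+y^3+2\,\mathrm{Re}\,\sigma+y^4(1-2y-y^2).$$

If $\mathrm{Re}\,\sigma\ge0$, some $\mathbf n$ is within $15^\circ$ of $\mathbf z$. Hence $y\le1/(4\cos^215^\circ)=2-\sqrt3$, so that $1-4y+y^2\ge0$. It follows that $P-5y^2\ge y(1-4y+y^2+2y^3/9)\ge\delta y$.

If $\mathrm{Re}\,\sigma<0$, then $|1-\sigma|>1$, $\cos\vartheta<0$, and $P\ge y+y^2-y^3\ge y(1+2y/3)$. It is then enough that the form

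$$(1+\tfrac23y)|B|^2+\tfrac53B_1^2+5y\,\mathrm{Re}(e^{i\vartheta}B^2)$$

be uniformly positive. Its trace is positive, and its determinant is at least $\frac83+\frac{22}9y-25y^2\ge\frac{19}{27}$.

In both cases $\Xi\ge\delta y(B_0^2+|B|^2)$, which proves (12).

Now take a hexagonal lattice with sites $\mathbf R$, Wigner-Seitz cell $\Omega$, and reciprocal vectors $\mathbf K$ whose shortest nonzero length is $K_1$. The classical value of the lattice sum is

$$\zeta=\sum_{\mathbf K\ne0}|\mathbf K|^{-4}=\pi^2(1-2^{-2}+4^{-2}-5^{-2}+\dots)K_1^{-4}<8.1\,K_1^{-4}.$$

Put $c=3\zeta/2$. We claim that, for large $K_1$, all $\mathbf k$ in the Brillouin zone, and all complex $s$ and $\mathbf d$,

$$\sum_{\mathbf K}\Big[\hat g(\mathbf k+\mathbf K)|s+(\mathbf k+\mathbf K)\cdot\mathbf d|^2-\hat g(\mathbf K)|\mathbf K\cdot\mathbf d|^2\Big]\ge c|s|^2+\delta(|s|^2+k^2|\mathbf d|^2).\tag{14}$$

Here $s$ will describe a change of spot intensity and $\mathbf d$ a displacement. For pure displacements and completely monotonic interactions, local optimality of the hexagonal lattice was proved in [13]. We need the coupling to $s$ as well.

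By separating real and imaginary parts, it suffices to treat real $s$ and $\mathbf d$. Let $t=s+\mathbf k\cdot\mathbf d$. For $\mathbf K\ne0$, first replace $\hat g$ by $|\boldsymbol\xi|^{-4}$. Apply (12) to each rotation orbit of six vectors, with $\mathbf n=-\mathbf K/|\mathbf K|$, $\mathbf z=\mathbf k/|\mathbf K|$, and $|\mathbf K|\mathbf d$ in place of $\mathbf d$. These terms sum to at least

$$\zeta\,(\tfrac32s^2-t^2+\delta k^2|\mathbf d|^2).$$

The $j$th derivatives of $\hat g-|\boldsymbol\xi|^{-4}$ are $O(|\boldsymbol\xi|^{-8-j})$, and $|\mathbf k+\mathbf K|\ge|\mathbf K|/2$. Pairing $\pm\mathbf K$ and expanding in $\mathbf k$ shows that the replacement costs $O(K_1^{-8})(t^2+k^2|\mathbf d|^2)$. Finally $k^2\le K_1^2/3$, so the term $\mathbf K=0$ is at least $8.5K_1^{-4}t^2$ for large $K_1$. Since $s^2\le2(t^2+k^2|\mathbf d|^2)$, (14) follows. We fix such a lattice.

We also need an upper bound, which will keep the regions between the spots dark. Let the subscript $\#$ denote the sum over lattice translates. The mean of $\cos\mathbf K\cdot\mathbf r$ over an orbit is at least $-1/2$, so

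$$0\le g_\#(0)-g_\#(\mathbf r)\le\frac3{2|\Omega|}\sum_{\mathbf K\ne0}\hat g(\mathbf K)<\frac c{|\Omega|}.\tag{15}$$

We now construct the spots. Until we return to Eqs.(10), the constants $C$ and $\delta$ are independent of $\Delta$. We choose the spot width

$$\epsilon=\exp\left(-\frac{2\pi c}{|\Omega|\Delta}\right),$$

a logarithmic balance of the kind used in [9]. Let $\mathbf X=\mathbf r/\epsilon$, and let $|\mathbf X|$ be the distance to the origin on the torus $\Omega/\epsilon$. Then $W_\#(\epsilon\mathbf X)=\Lambda+w(\mathbf X)$, where

$$\Lambda=\frac{\sum_{\mathbf K}\hat g(\mathbf K)-c}{|\Omega|\Delta}+O(1),\qquad w=\frac{\log|\mathbf X|}{2\pi}-\frac{g_\#(0)-g_\#(\epsilon\mathbf X)}\Delta+O(\epsilon|\mathbf X|).\tag{16}$$

As $\Delta\to0$, $w-(\log|\mathbf X|)/2\pi\to0$ uniformly on bounded sets. Moreover,

$$\delta\log(1+|\mathbf X|)-C-C\log_+(1/|\mathbf X|)\le w\le C+C\log(1+|\mathbf X|).\tag{17}$$

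Indeed, for $|\mathbf X|\le\Delta/\epsilon$ the middle term of $w$ is bounded. For larger $|\mathbf X|$ we have $\log|\mathbf X|\ge(1-o(1))\log(1/\epsilon)$, and by (15) the middle term cancels at most a fixed fraction, less than one, of the first.

Let $F\ge0$ minimize

$$\mathcal E=\int|\nabla F|^2+\frac12\int F^2\,(w*F^2)$$

among functions on the torus with the lattice symmetry and $\int F^2=1$. By the Young and Sobolev inequalities, the singular term in (17) contributes at most $C\|F\|_{L^4}^2\le C\|F\|_{H^1}$ in modulus. Hence a minimizer exists, and it satisfies

$$-\nabla^2F+(w*F^2)F=\omega F.\tag{18}$$

A fixed radial trial function gives $\mathcal E\le C$. Therefore $\|F\|_{H^1}$, $\omega$ and $\iint\log(1+|\mathbf X-\mathbf Y|)F^2(\mathbf X)F^2(\mathbf Y)$ are bounded.

Let $\mathbf Y'$ be $\mathbf Y$ rotated by $60^\circ$. Then $|\mathbf Y|=|\mathbf Y-\mathbf Y'|\le|\mathbf X-\mathbf Y|+|\mathbf X-\mathbf Y'|$, and the symmetry of $F$ gives $\int\log(1+|\mathbf Y|)F^2\le C$. With (17) this implies

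$$w*F^2\ge\delta\log(1+|\mathbf X|)-C.\tag{19}$$

Thus $-\nabla^2F\le CF$ everywhere, so $F$ is uniformly bounded, and $-\nabla^2F+F\le0$ outside a fixed disc. Comparison with the lattice sum of $e^{-|\mathbf X|}$ gives

$$F\le Ce^{-|\mathbf X|}.\tag{20}$$

Along a subsequence of any sequence $\Delta\to0$, $F$ converges in $L^2$ to a function $F_*$ of unit norm on the plane. Symmetric rearrangement does not increase the planar energy, whose kernel is $(\log|\mathbf X|)/2\pi$. Lower semicontinuity and comparison with compactly supported radial functions therefore show that $F_*$ minimizes this energy among all functions of unit norm. In particular $F_*>0$, and the operator

$$L\psi=(-\nabla^2+w*F^2-\omega)\psi+2F\,[w*(F\psi)]$$

has a planar counterpart $L_*$ that is nonnegative on the orthogonal complement of $F_*$.

We use the following known theorem [14,15]. For $\omega<0$, the planar equation (18) has a unique positive solution in $H^1$ with $\int\log(1+|\mathbf X|)F^2<\infty$, up to translation. It is radial and decreasing, and the kernel of its linearization is spanned by its two first derivatives.

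Suppose that $\psi\perp F_*$ and $(\psi,L_*\psi)=0$. Then $L_*\psi$ is a multiple of $F_*$. The rescaled functions $l^2F_*(l\mathbf X)$ solve the planar equation with multiplier $l^2(\omega-\frac{\log l}{2\pi})$. Their derivative $\dot F$ at $l=1$ satisfies $L_*\dot F\propto F_*$ and $(\dot F,F_*)=1$. Pairing $L_*\psi$ with $\dot F$ shows that $L_*\psi=0$.

This equation survives rescaling, since the constant added to the logarithm acts trivially when $\psi\perp F_*$. For large $l$ the multiplier is negative, and the quoted theorem shows that $\psi$ is a combination of the $\partial_jF_*$.

It follows that, for small $\Delta$,

$$(\psi,L\psi)\ge\delta\|\psi\|_{H^1}^2-C|(F,\psi)|^2\qquad\text{if }\psi\perp\partial_1F,\ \partial_2F.\tag{21}$$

Otherwise there would be $\Delta_j\to0$ and $\psi_j$ of unit $L^2$ norm violating (21) with $\delta=1/j$, $C=j$. By (17) and (20), the kernel $F(\mathbf X)w(\mathbf X-\mathbf Y)F(\mathbf Y)$ converges in Hilbert-Schmidt norm along a subsequence, and $w*F^2$ converges locally uniformly. By (19), the $\psi_j$ are bounded in $H^1$ and in $L^2$ with weight $\log(1+|\mathbf X|)$. A subsequence thus converges in $L^2$ to a unit function $\psi$, orthogonal to $F_*$ and its first derivatives, with $(\psi,L_*\psi)\le0$. We have just excluded this.

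Set $f(\mathbf r)=F(\mathbf r/\epsilon)/\epsilon$. By (18),

$$p=f/\epsilon,\qquad\mu=\mu_0\equiv\Delta(\Lambda+\omega)/\epsilon^2\tag{22}$$

is a stationary hexagonal solution of (11). The linearization of (11) about it is $-\Delta\epsilon^{-2}\mathcal H$, where

$$\mathcal Hu=(-\epsilon^2\nabla^2+W*f^2-\Lambda-\omega)u+2f\,[W*(fu)].$$

Next we show that $\mathcal H$ is positive on Bloch waves. Choose a smooth odd map $\boldsymbol\chi$ that vanishes near the origin and satisfies $\boldsymbol\chi(\mathbf r+\mathbf R)=\boldsymbol\chi(\mathbf r)+\mathbf R$. Write a Bloch wave as $e^{i\mathbf k\cdot\boldsymbol\chi}u$ with $u$ periodic, and let $\mathcal H_{\mathbf k}$ be the resulting operator on $u$. Decompose

$$u=\psi-2i\,\mathbf d\cdot\nabla f,\qquad\psi\perp\partial_jf,\qquad s=\int_\Omega f\psi,$$

and put $\|\psi\|^2=\int_\Omega(\epsilon^2|\nabla\psi|^2+|\psi|^2)$. The operator $\mathcal H_0$ annihilates $\nabla f$, and equals the rescaled $L$ plus $2\Lambda$ times the projection on $f$. Hence (21) gives

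$$(u,\mathcal H_0u)\ge\delta\|\psi\|^2+(2\Lambda-C)|s|^2.\tag{23}$$

The remainder $(u,(\mathcal H_{\mathbf k}-\mathcal H_0)u)$ equals

$$\epsilon^2\int_\Omega\big(|\nabla u+iu\nabla(\mathbf k\cdot\boldsymbol\chi)|^2-|\nabla u|^2\big)+2\iint_{\Omega\times\Omega}(fu)^*(\mathbf r)\,D_{\mathbf k}\,(fu)(\mathbf r'),\tag{24}$$

$$D_{\mathbf k}=\sum_{\mathbf R}\big(e^{i\mathbf k\cdot[\mathbf R+\boldsymbol\chi(\mathbf r')-\boldsymbol\chi(\mathbf r)]}-1\big)W(\mathbf r-\mathbf r'-\mathbf R).$$

The bracket vanishes at the singularity of $W$, so $D_{\mathbf k}$ and its $\mathbf k$-derivatives are $O(1/\Delta)$. Expression (24) vanishes at $\mathbf k=0$. By inversion symmetry, its part quadratic in $\mathbf d$ is even in $\mathbf k$. Thus mixed terms carry a factor $k$, and terms quadratic in $\mathbf d$ carry $k^2$. This remains true when the integrals are split by an even cutoff around the origin.

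Away from the origin, $f$ and its first two derivatives are smaller in $L^2$ than any power of $\epsilon$, by (18) and (20). The first integral in (24) and the outer part of the second are therefore bounded by

$$C(\epsilon/\Delta)\,(\|\psi\|^2+k^2|\mathbf d|^2).\tag{25}$$

Near the origin, $D_{\mathbf k}=\sum_{\mathbf R\ne0}(e^{i\mathbf k\cdot\mathbf R}-1)W(\mathbf r-\mathbf r'-\mathbf R)$ is smooth. Its spatial derivatives are $O(k/\Delta)$, and those of its even part are $O(k^2/\Delta)$. We insert $fu=f\psi-i\mathbf d\cdot\nabla f^2$, integrate by parts, and expand about $\mathbf r=\mathbf r'=0$, using $\int_\Omega r^2f^2\le C\epsilon^2$. Up to another error (25), this replaces $fu$ by $(s-i\mathbf d\cdot\nabla)$ applied to a Dirac mass, whose Fourier transform is $s+\boldsymbol\xi\cdot\mathbf d$.

The part $\nabla^2g$ of $W$ now contributes $O(|s|^2+k^2|\mathbf d|^2)$. By Poisson summation, the part $g/\Delta$ contributes

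$$\frac2{|\Omega|\Delta}\sum_{\mathbf K}\Big[\hat g(\mathbf k+\mathbf K)|s+(\mathbf k+\mathbf K)\cdot\mathbf d|^2-\hat g(\mathbf K)|s+\mathbf K\cdot\mathbf d|^2\Big].\tag{26}$$

The summation is justified by inserting a Gaussian convergence factor, since the differences are $O(|\mathbf K|^{-3})$ uniformly in that factor. On adding (23) and (26), the terms $|s|^2\sum\hat g(\mathbf K)$ cancel by (16). What remains at order $1/\Delta$ is controlled by (14):

$$(u,\mathcal H_{\mathbf k}u)\ge\left(\delta-\frac{C\epsilon}\Delta\right)\|\psi\|^2+\left(\frac\delta\Delta-C\right)(|s|^2+k^2|\mathbf d|^2).$$

We now fix a sufficiently small $\Delta$, and let constants depend on it. Then

$$\mathcal H_{\mathbf k}\ge\delta k^2,\qquad\ker\mathcal H_0=\mathrm{span}(\partial_1p,\partial_2p).\tag{27}$$

It remains to pass to the full equations (10). We regard $U$ and $V$ as pairs of real fields. The resolvent $G_b(\nu)=(\nu-N_b)^{-1}$ has the Fourier symbol

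$$\frac1{\nu(2+b\nu)+\xi^2(2\Delta+b\xi^2)}\begin{pmatrix}2+b\nu&2\Delta+b\xi^2\\-b\xi^2&b\nu\end{pmatrix}\ \xrightarrow[b\to0]{}\ \frac1{\nu+\Delta\xi^2}\begin{pmatrix}1&\Delta\\0&0\end{pmatrix}.\tag{28}$$

For fixed $\nu>0$, the symbol and its first two $\boldsymbol\xi$-derivatives are $O(\xi^{-2})$ uniformly in $b$. They therefore converge uniformly in $\boldsymbol\xi$.

Stationary states are the solutions of

$$U=G_b(1)\,[U+VU^*],\qquad V=(1-i\nabla^2)^{-1}(\mu-U^2).$$

On periodic $H^2$ functions with the lattice symmetry, this equation is smooth in $U$ and, with its derivative, norm-continuous in $b\ge0$. At $b=0$ it is the stationary form of (11). Its derivative at $p$ is the identity minus a compact operator. It is injective by (27), since translation modes lack the lattice symmetry. The implicit function theorem gives solutions for all $(b,\mu)$ near $(0,\mu_0)$, which tend to $p$ in $H^2$, and hence uniformly.

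These solutions lie above the Turing threshold. At $\theta_0=2/\Delta$, expression (7) equals $4b(1+4/\Delta^2-\mu)+O(b^2)$. This is negative, because (14) at $\mathbf k=0$ shows that $\Delta\Lambda$ has a positive limit, so that $\mu_0$ is exponentially large in $1/\Delta$.

Growth rates are $\lambda=b\nu$, and the resolvent equations for the linearization of (10), with source $(y_1,y_2)$, are

$$u=G_b(\nu)\,[y_1+Vu^*+U^*v],\qquad v=(1+b\nu/\gamma-i\nabla^2)^{-1}[by_2/\gamma-2Uu].\tag{29}$$

Here multiplication by $i$ and conjugation are understood as real $2\times2$ matrices. We first exclude large eigenvalues. For small $b$,

$$\|G_b(\nu)\|\le C(|\nu|^{-1}+b)\qquad\text{if }\mathrm{Re}\,\nu\ge-1,\ |\nu|\ge2.\tag{30}$$

To see this, note that $bN_b$ has the symbol $\mathsf N=\begin{pmatrix}0&2\Delta+q\\-q&-2\end{pmatrix}$, with $q=b\xi^2$. For $q$ below a small $q_0$, it is uniformly diagonalizable with real nonpositive eigenvalues, which gives the first term. For $q\ge q_0$, the identity $(\mathsf N+1)^2=1-q(2\Delta+q)$ gives $\|e^{t\mathsf N}\|\le Ce^{-\delta t}$ uniformly, and hence the second term.

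The inverse in the second of Eqs.(29) has norm at most $1/(1-b/\gamma)$. A Neumann series therefore solves (29), with uniform bounds, whenever $\mathrm{Re}\,\nu\ge-1$ and $|\nu|\ge\nu_0$, where $\nu_0$ is independent of $b$.

Let $T_b(\mathbf k)$ be the resolvent at $\nu=\nu_0$ on Bloch waves, now represented by $\nabla\to\nabla+i\mathbf k$. By (28) and (29), these compact operators converge in norm as $(b,\mu)\to(0,\mu_0)$. The convergence is uniform in $\mathbf k$ and includes two $\mathbf k$-derivatives. In the limit, $u$ has only its first component, and

$$(\nu_0+\Delta\epsilon^{-2}\mathcal H_{\mathbf k})u=(1,\Delta)\cdot y_1,\qquad v=-2(1-i\nabla^2)^{-1}(pu).$$

Thus the nonzero eigenvalues of $T_0(\mathbf k)$ are those of $(\nu_0+\Delta\epsilon^{-2}\mathcal H_{\mathbf k})^{-1}$, with the same multiplicities. By (27) and perturbation theory [16], all eigenvalues satisfy $\mathrm{Re}\,\nu\le-\delta$, except for two when $k$ is less than a small fixed $k_0$.

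These two are the eigenvalues of a $2\times2$ matrix $M_b(\mathbf k)$, which represents the linearization on their spectral subspace. As a basis we take the spectral projections of $\partial_j(U,V)$. Then $M_b\to M_0$ with two derivatives. Translation invariance gives $M_b(0)=0$. Inversion reverses $\mathbf k$ and the signs of both basis vectors, so $M_b(-\mathbf k)=M_b(\mathbf k)$. Consequently

$$\|M_b(\mathbf k)-M_0(\mathbf k)\|\le o(1)\,k^2.$$

By (27), $M_0(\mathbf k)$ is similar to a Hermitian matrix not exceeding $-\delta k^2$, through a transformation that is uniformly bounded with its inverse. Both eigenvalues of $M_b$ therefore have real part at most $-\delta k^2/2$. This proves (5).

A periodic box admits finitely many Bloch vectors. There the resolvent is bounded in a half-plane $\mathrm{Re}\,\nu\ge-\delta$, away from the semisimple translational pole. The Gearhart-Prüss theorem [17] gives exponential decay transverse to the translations, in $L^2$ and hence in the domain $H^2$. The nonlinearity is smooth on $H^2$, so the principle of linearized stability for a manifold of equilibria applies. This completes the proof of (*iii*).

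In conclusion, the diffractive Turing instability of the DOPO is stationary, has the exact threshold (4), and always gives a subcritical branch of bright hexagons. For small detuning and large pump diffraction there are hexagons above threshold that are stable against all Bloch perturbations. Their stability rests on one constant $c$ satisfying both (14) and (15): inhibition is strong enough to prevent competition between spots, but too weak to make new spots grow in the gaps.

Result (*iii*) is asymptotic. It gives no numerical bounds on $\Delta$ and $a$, and does not cover the moderate values simulated in [2]. We have not shown that the stable lattices lie on the continuation of the branch (9), and nonlinear stability is proved only on periodic boxes, of arbitrary size.
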